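# Decisiveness with Constant Weights: Two Counters versus Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkel, Haddad and Ye proved that decisiveness is undecidable for probabilistic Petri nets with polynomial weights, and left open the case of constant weights and finite targets. We settle this case in every dimension. Decisiveness is undecidable for nets with constant weights and three places, even when the target is a single marking. It is decidable with two counters, even with control states and without any stability assumption. With four places, the probability of reaching a marking cannot be approximated.

## 1 Introduction

**Decisiveness.** A Markov chain is decisive when almost every run either meets the target or loses the possibility of meeting it. Abdulla, Ben Henda and Mayr [1] showed that path enumeration then approximates the reachability probability. They also showed that probabilistic vector addition systems with states (pVASS) with constant weights are always decisive for upward-closed targets. For finite targets this fails, and one would like to recognise the decisive instances.

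**Earlier work.** With one counter and constant weights, this is possible by the results on probabilistic pushdown automata [6]. Finkel, Haddad and Ye [9] proved undecidability for counter machines with zero tests, and for Petri nets with polynomial weights and an unrestricted number of places. Nets with constant weights are the open entry of their concluding table. Their study was continued in [10], whose full text we have not consulted. To our knowledge the entry has remained open.

Brázdil, Kiefer, Kučera and Novotný [3] analysed the long-run behaviour of two-counter pVASS under a stability assumption that excludes null-recurrent cases. Gamarnik [11] proved that stability and stationary probabilities of random walks in an orthant are not computable. His walks may test coordinates for zero.

**The obstacle.** The net of [9] simulates a counter program with an error probability that tends to zero. With constant weights, a transition that is enabled at some marking keeps a probability bounded away from zero at all larger markings. Errors therefore cannot be made rare. We make them cancel exactly instead, by giving them signs.

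**Contributions.** All weights are constant.

- Decisiveness for finite targets is decidable for pVASS with two counters (Theorem 4).
- It is undecidable for Petri nets with three places and a single target marking (Theorem 12). This strengthens the finite-target theorem of [9], and by the previous item the number of places is optimal.
- With four places, no algorithm separates reachability probability 1 from probability close to 0 (Theorem 13).

The decidability proof borrows from several sources. Semilinearity and one-counter boundary chains are used as in [3]. The drift criteria come from the theory of walks in the quadrant [7], and the Lyapunov functions are variants of those of [2, 16]. Boundary correctors appear in [15], and multi-step drift estimates in [5]. The zero-drift classification of [5] has no control states and leaves out the critical case, both of which we need. The undecidability proofs start from Conway's iterations [4] and, like [11], encode halting in a stationary average.

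**Organisation.** Section 2 gives the definitions and probabilistic tools. Section 3 treats two counters, Section 4 treats Petri nets, and Section 5 concludes. Two auxiliary lemmas are proved in the Appendix.

## 2 Decisive Markov chains

### 2.1 Definitions

**Definition 1 (pVASS, pPN).** A *pVASS* with $d$ counters has a finite set $Q$ of control states and finitely many transitions $(q,\mathbf{Pre},\mathbf{Post},q')$, with $\mathbf{Pre},\mathbf{Post}\in\mathbb N^d$. Each transition has a constant weight in $\mathbb N^*$. It is enabled in $(q,X)$ if the *guard* $X\ge\mathbf{Pre}$ holds, and it adds its *effect* $\mathbf{Post}-\mathbf{Pre}$ to $X$. An enabled transition is chosen with probability proportional to its weight, and deadlocks loop. A *probabilistic Petri net* (pPN) is a pVASS with one control state. Its counters are called places and its configurations markings.

These are the static models of [9] without zero tests.

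**Definition 2 (Decisiveness).** A Markov chain is *decisive* w.r.t. $s_0$ and $A$ if almost every run from $s_0$ reaches $A$ or a state from which $A$ is unreachable.

The *CRP problem* asks for an interval of prescribed length that contains the probability $\mathbf{Pr}_{s_0}(\mathbf F A)$ of reaching $A$.

### 2.2 Probabilistic tools

We use the following standard facts.

- **(F1)** Almost every run that infinitely often visits states from which a set $H$ is reached with probability at least $\delta>0$ visits $H$ infinitely often. The same holds for the firing of a transition.
- **(F2)** Almost surely, a martingale with bounded increments is $o(n)$, and it either converges or is unbounded in both directions.
- **(F3)** Suppose that a function is bounded below and has expected increment at most $-c<0$ outside a finite set. Then this set is reached almost surely. If the increments are bounded, the hitting time has an exponential moment [12].
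- **(F4)** For a finite irreducible chain $P$, the equation $(I-P)h=b$ is solvable whenever $b$ has stationary mean zero.

The next lemma is applied to runs cut into independent cycles, of durations $T_j$ and displacements $\xi_j$.

**Lemma 3.** Let $(T_j,\xi_j)_{j\ge1}$ be i.i.d. pairs of integers, where $T_j\geq 1$ has an exponential moment, $|\xi_j|\le KT_j$, $\mathbf E\xi_j\le0$ and $\mathbf{Pr}(\xi_j<0)>0$. Put $S_j=\xi_1+\dots+\xi_j$. For every $L$ there is $r$ such that, for every integer $x\ge r$, with probability at least $1/2$ some $J$ satisfies
$$x+S_J<r\qquad\text{and}\qquad x+S_{j-1}-KT_j\ge L\ \text{ for all }j\le J.$$

## 3 Probabilistic VASS with two counters

**Theorem 4.** Decisiveness w.r.t. a configuration $s_0$ and a finite set $A$ is decidable for pVASS with at most two counters.

**Notations.** Configurations are written $(q,X)$ with $X=(x,y)$. The integer $K$ exceeds all entries of the transitions and all counter values in $A$. Let $U$ be the set of configurations that can reach $A$ and are reachable from $s_0$ by a path with no configuration in $A$.

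The chain is not decisive iff, from some configuration of $U$, the run stays in $U$ with positive probability. By (F1), almost every run that stays in $U$ *tends to infinity*, meaning that $x+y\to\infty$.

### 3.1 Reduction to walks in the quadrant

**The set $U$.** In a two-counter VASS, the sets of descendants and of ancestors of a configuration are effectively semilinear [13]. The steps taken from outside the box $Q\times[0,K)^2$ are those of another two-counter VASS, obtained by raising the guards. Cutting paths at their visits to this finite box shows that $U$ is effectively semilinear.

**Components.** A *component* is a bottom strongly connected component $G$ of the control graph. It is *full* if the effects of its cycles generate the cone $\mathbb R^2$.

If $G$ is not full, compute a nonzero rational linear form $\ell$ that is nonnegative on its cycles. Shortest paths then give a potential $\ell(X)+\varphi(q)$ that no transition of $G$ decreases. We call $G$ *flat* if no transition increases it either.

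If $G$ is full, its *free walk* is the chain on $G\times\mathbb Z^2$ obtained by ignoring the guards. The effects of the closed paths at any state generate a dense convex cone, hence $\mathbb R^2$. So we can find $m\geq1$ such that every state has closed paths with effects $(\pm m,0)$ and $(0,\pm m)$.

In the quotient graph on $G\times(\mathbb Z/m)^2$, every edge lies on a cycle. We call the preimage of one of its strongly connected components a *class*. Classes are closed under transitions. To join two configurations of a class, first adjust the control state and the residues, then use the four closed paths. For a computable $C$, the resulting path stays within distance $C$ of the rectangle spanned by its endpoints, and its length is at most linear in their distance.

Fix $L\ge K(|Q|+1)$ with $L\ge K+C$ for all full components. A configuration is *deep* if $x,y\ge L$. Two deep configurations of a class are joined by a path that is firable and avoids $A$. So either all or none of them belong to $U$. In the first case the class is *live*.

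Let $\Theta$ consist of the configurations of $U$ that are not deep or whose state lies in a flat component. This set is effectively semilinear. It lies in finitely many lines, since on a flat component the potential must take one of its values on $A$.

**Lemma 5.** One can decide whether, from some configuration of $\Theta$, the run stays in $\Theta$ with positive probability.

**Sides.** Fix a live class $D$. *Side 1* is the region $y<L$ and *side 2* is the region $x<L$.

Let $\mathcal H_1$ be the walk obtained by ignoring the guards on $x$. Its projection $\mathcal Y_1$ on the pairs $(q,y)$ is a Markov chain, and we call $y$ the *level*. Every path of the pVASS projects onto a path of $\mathcal Y_1$, up to deadlock loops.

Let $E_1$ be the set of pairs reachable in $\mathcal Y_1$ from the projections of the deep configurations of $D$. The pairs of $E_1$ of level at least $L$ are themselves such projections, so they communicate. Side 1 is *reflecting* if $\mathcal Y_1$ is irreducible on $E_1$. Otherwise it is *absorbing*, and some pair of $E_1$ cannot reach the levels $\ge L$. A finite exploration decides which case holds. All this is defined symmetrically for side 2.

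Consider two properties of $D$.

- **(E)** For every $r$, from some deep configuration of $D$, the run has positive probability of never entering $[0,r]^2$ or an absorbing side.
- **(N)** From every deep configuration of $D$, almost every run enters an absorbing side or does not tend to infinity.

**Lemma 6.** If some live class satisfies (E), the chain is not decisive. If all live classes satisfy (N), almost every run that stays in $U$ eventually stays in $\Theta$.

*Proof.* Assume (E). Each of the finitely many pairs of a reflecting side has a path to the levels $\geq L$. When the other counter is large, this path is firable and ends in a deep configuration of $D$. So for large $r$, the runs given by (E) stay in $U$.

Now assume (N), and consider a run that stays in $U$ but not eventually in $\Theta$. It is deep infinitely often. Every control path of length at most $|Q|$ is firable from a deep configuration. By (F1), the run almost surely enters a component $G$ and fires all its transitions infinitely often.

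This component is not flat. If it were not full, the potential would tend to infinity and $A$ would become unreachable. Hence the run ends in a live class.

Suppose that side 1 is absorbing and visited infinitely often. Then infinitely often $L\le y<L+K$, with $x$ tending to infinity. From such configurations, a path of bounded length leads to a pair that cannot reach the levels $\geq L$. By (F1) such a pair is almost surely reached, which is incompatible with being deep infinitely often.

So absorbing sides are almost surely visited finitely often. Applying (N) at a deep configuration after the last such visit shows that the runs under consideration have probability zero. ∎

It remains to show that $D$ satisfies (E) or (N), and to decide which.

### 3.2 Reflection vectors

Let $\mu\in\mathbb Q^2$ be the stationary mean effect of the free walk. By (F4), there is $h:G\to\mathbb Q^2$ such that $X_n+h(q_n)-n\mu$ is a martingale for this walk.

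**Lemma 7.** Assume that side 1 is reflecting and $\mu_2\le0$. There are a vector $v$ with $v_2>0$ and a bounded function $u:E_1\to\mathbb R^2$ such that, in $\mathcal H_1$, the expected increment of $X+h(q)+u(q,y)$ is
$$\mu+v\,\mathbf 1_{y<L}.$$
The coordinates of $v$ are effectively computable algebraic numbers. The oscillation of $u$ on the levels $\ge n$ decreases exponentially in $n$.

*Proof.* Let $Z$ be the finite nonempty set of pairs of $E_1$ with $y<L$. Outside $Z$, the quantity $y+h_2(q)$ is a supermartingale and is bounded below. Hence $\mathcal Y_1$ is recurrent.

Let $\hat P$ be the chain of successive visits to $Z$, and $\nu$ its stationary distribution. Write the expected increment of $X+h(q)$ as $\mu+b(q,y)$, where $b$ vanishes outside $Z$. Set $v=\sum_{e\in Z}\nu(e)b(e)$ and solve $(I-\hat P)u=b-v$ on $Z$. Extend $u$ to $E_1$ by its expected value at the first visit to $Z$. This gives the stated increment.

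If $v_2\le0$, then $y+h_2+u_2$ is superharmonic and bounded below for a recurrent chain, hence constant. This is absurd, so $v_2>0$.

For effectiveness, group the levels $\ge L$ into blocks of $K$ consecutive levels. Let $A_{-1},A_0,A_1$ be the rational matrices of the steps that change the block by $-1,0,1$. The matrix of first passage to the block below is the least nonnegative solution of $\Gamma=A_{-1}+A_0\Gamma+A_1\Gamma^2$ [14]. Thus $\hat P$, $\nu$ and $v$ are effectively definable in the first-order theory of the reals, which is decidable.

Finally, let $\operatorname{osc}(n)$ be the oscillation of a coordinate of $u$ on the levels $\ge n$, where $n\ge L$. From a level at least $n+L$, the chain almost surely enters the window $[n+L,n+L+K)$ before going lower. From there it reaches a fixed pair of this window, without going below $n+K$, with probability at least some $\delta>0$ independent of $n$. Stop the chain at this pair or when it goes below $n+K$. Since $u$ is harmonic outside $Z$, optional stopping gives $\operatorname{osc}(n+L)\le(1-\delta)\operatorname{osc}(n)$. ∎

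For side 2 we write $w$ and $u'$ in place of $v$ and $u$. Thus $w_1>0$.

### 3.3 Nonzero drift

If side 1 is reflecting, define its *speed* by
$$\gamma_1=\mu_1-\mu_2v_1/v_2\ \text{ if }\mu_2<0,\qquad\gamma_1=\mu_1\ \text{ otherwise}.$$
Define $\gamma_2$ symmetrically.

In $\mathcal H_1$ we have $x_n/n\to\gamma_1$ almost surely. Indeed, if $\mu_2>0$ then $\mathcal Y_1$ is transient, so the walk eventually follows the free walk. If $\mu_2\le0$, Lemma 7 and (F2) give $X_n=n\mu+B_nv+o(n)$, where $B_n$ counts the visits to side 1. Applying (F2) from the last such visit gives $y_n=o(n)$. Hence $B_n/n\to-\mu_2/v_2$, and the claim follows.

**Proposition 8.** Let $\mu\ne0$. If $\mu_1,\mu_2>0$, or if some reflecting side has positive speed, then (E) holds. Otherwise (N) holds.

*Proof.* If $\mu_1,\mu_2>0$, the free walk started far enough stays in $(\max(r,L),\infty)^2$ with positive probability. If side 1 is reflecting and $\gamma_1>0$, then $\mathcal H_1$ started with a large $x$ keeps $x>\max(r,L)$ with positive probability. On these events the walks agree with the pVASS, which proves (E).

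Assume now that neither condition holds. Consider the runs that tend to infinity and avoid the absorbing sides. The following statements hold for almost all of them.

*If $\mu_2<0$, side 1 is visited finitely often.* We may assume that it is reflecting. Fix a pair $e$ of this side and cut $\mathcal H_1$ at its visits to $e$. By (F3), the cycle durations $T$ have an exponential moment. The displacement of $x$ over a cycle has mean $\gamma_1\mathbf ET\le0$. It is negative with positive probability, because closed paths of effect $(-m,0)$ are available at high levels.

By Lemma 3, from $e$ with $x\ge r$, the walk reaches $e$ with $x<r$ and keeps $x\geq L$ on the way, with probability at least $1/2$. On this event it agrees with the pVASS. From any far configuration of side 1, the pair $e$ is reached with probability bounded below. By (F1), infinitely many visits to side 1 would force infinitely many visits to a finite set.

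The symmetric statement holds for side 2. Three cases remain.

- *Both sides are visited infinitely often.* Then both are reflecting and $\mu_1,\mu_2\ge0$. So $\mu_i=\gamma_i\le0$ for both $i$, contradicting $\mu\neq0$.
- *Only one side, say side 1, is visited infinitely often.* Then $\mu_2\ge0$ and $\mu_1=\gamma_1\le0$, and the run eventually follows $\mathcal H_1$. If $\mu_2>0$, this walk visits side 1 finitely often. If $\mu_2=0$, then $\mu_1<0$ and $x\to-\infty$. Both are impossible.
- *The run eventually follows the free walk.* Some $\mu_i$ is nonpositive. By (F2), the corresponding coordinate is unbounded below, since fullness and (F1) exclude convergence. This too is impossible.

So these runs have probability zero. ∎

### 3.4 Zero drift

Let $\mu=0$, and let $\Sigma$ be the stationary covariance of the increments of $X+h(q)$ in the free walk. This rational matrix is positive definite, because a linear form of variance zero would vanish on all cycles.

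**Proposition 9.** Let $\mu=0$. If both sides are reflecting and
$$\Sigma_{22}\frac{v_1}{v_2}+\Sigma_{11}\frac{w_2}{w_1}>2\Sigma_{12},\tag{1}$$
then (E) holds. Otherwise (N) holds.

*Proof.* Ignore the guards on $y$ if side 1 is absorbing, and those on $x$ if side 2 is absorbing. This changes nothing before an absorbing side is entered. Put
$$\tilde X=X+h(q)+u(q,y)+u'(q,x),$$
omitting the correctors of absorbing sides. Then $\tilde X-X$ is bounded. By Lemma 7, the expected increment of $\tilde X$ is zero outside the reflecting sides. Far from the origin, it is $v+O(e^{-cx})$ on a reflecting side 1 and $w+O(e^{-cy})$ on a reflecting side 2. The error comes from the other corrector.

**Coordinates.** Apply a linear map that turns $\Sigma$ into the identity. In polar coordinates $(\rho,\vartheta)$, the quadrant becomes a wedge $0\le\vartheta\le\omega$ with $\omega<\pi$, and side 1 lies along $\vartheta=0$. For a reflecting side $i$, let $\tau_i$ be the radial component of its reflection vector divided by its inward normal component, which is positive. Decomposing $v$ along $e_1$ and $\Sigma e_2$, which are orthogonal for the new metric, and similarly for $w$, gives
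$$\tau_1=\frac{\Sigma_{22}v_1/v_2-\Sigma_{12}}{\sqrt{\det\Sigma}},\qquad \tau_2=\frac{\Sigma_{11}w_2/w_1-\Sigma_{12}}{\sqrt{\det\Sigma}}.$$
Thus (1) means $\tau_1+\tau_2>0$.

**Lyapunov functions.** On a slightly larger wedge and for large $\rho$, we construct a positive function $F$ whose derivatives of order $k=1,2,3$ are $O(\rho^{-k})$. For some $c>0$, it will satisfy
$$\Delta F\le-\frac{c}{\rho^2\log^2\rho},\qquad \nabla F\cdot v\le-\frac{c}{\rho^{3/2}\log^2\rho}\ \text{ on }\vartheta=0,\tag{2}$$
and the same bound for $\nabla F\cdot w$ on $\vartheta=\omega$. The boundary conditions are required only on reflecting sides.

For a function $H=\log\rho+\kappa\vartheta+a(\rho)\,\vartheta(\vartheta-\omega)$, the two boundary derivatives are constant positive multiples of
$$\frac{\tau_1+\kappa-\omega a(\rho)}{\rho}\qquad\text{and}\qquad\frac{\tau_2-\kappa-\omega a(\rho)}{\rho}.$$

- *Both sides are reflecting and $\tau_1+\tau_2>0$.* Choose $\kappa$ and a constant $a>0$ that make both numerators positive, and put $F=1/H$. Then $\Delta F=-2a/(\rho^2H^2)+2|\nabla H|^2/H^3$. So (2) holds, and $F\to0$ at infinity.
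- *Otherwise.* Choose $\kappa$ with $\tau_1+\kappa\le0$ if side 1 is reflecting, and $\tau_2-\kappa\le0$ if side 2 is reflecting. Put $a(\rho)=\rho^{-1/2}$ and $F=\log H$. Then $\Delta F=\Delta H/H-|\nabla H|^2/H^2$, with $\Delta H=O(\rho^{-5/2})$. So (2) holds, and $F\to\infty$.

**Drift over many steps.** Start outside the absorbing sides, with $\tilde X_0$ at a large distance $\rho$ from the origin. Run $N=\lfloor\rho^{1/4}\rfloor$ steps and put $J=\tilde X_N-\tilde X_0$. At most one reflecting side, say side 1, is within reach. Let $B$ be the number of steps taken from it, with $B=0$ if there is no such side. Then
$$\mathbf EJ=(v+O(e^{-c\rho}))\,\mathbf EB.$$

Let $M$ be the martingale part of the increment of $X+h(q)$ over these steps, so that $J=M+O(1+B)$. Outside the reflecting sides, the control state follows the free walk, and the conditional covariance of a step of $M$ is a function of $q$ with stationary mean $I$. Applying (F4) to this function gives $\mathbf E[MM^\top]=NI+O(1+\mathbf EB)$. Since $|M|=O(N)$, $\mathbf E|M|=O(\sqrt N)$ and $B\le N$, we get
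$$\mathbf E[JJ^\top]=NI+O(\sqrt N+N\,\mathbf EB).$$

If $\mathbf EB>0$, then $\tilde X_0$ is within $O(N)$ of the ray $\vartheta=0$. Taylor's formula and (2) therefore bound $\mathbf EF(\tilde X_N)-F(\tilde X_0)$ by
$$\mathbf EB\left(-\frac{c}{\rho^{3/2}\log^2\rho}+O\Big(\frac N{\rho^{2}}\Big)\right)-\frac{cN}{2\rho^2\log^2\rho}+O\Big(\frac{\sqrt N}{\rho^2}+\frac{N^3}{\rho^3}\Big).$$
This is negative as soon as $\rho$ exceeds some $\rho_0$.

**Conclusion.** Observe the chain at the ends of successive blocks of this kind. Then $F(\tilde X)$ is a positive supermartingale until an observation lies in an absorbing side or has $\rho<\rho_0$.

If $F\to\infty$, no run can tend to infinity while avoiding these regions, except with probability zero. The Markov property then gives (N).

If $F\to0$, fix a large $\rho_1$. By the maximal inequality, from a sufficiently distant deep configuration all observations have $\rho\ge\rho_1$ with positive probability. Between observations we then have $\rho\ge\rho_1/2$. This gives (E). ∎

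*Proof of Theorem 4.* There are finitely many live classes, and Lemma 7 makes the criteria of Propositions 8 and 9 decidable. By Lemma 6, the chain is not decisive iff some live class meets the criterion for (E) or the test of Lemma 5 succeeds. ∎

## 4 Probabilistic Petri nets

### 4.1 Threshold probabilities

We first show that constant weights can realise any dependence on the small values of the places, provided that no move disappears when tokens are added.

**Lemma 10.** Let $S\subseteq\mathbb N^d$ and $K\in\mathbb N$. For $\mathbf m\in S$, let $p_{\mathbf m}$ be a rational distribution on $\{-K,\dots,K\}^d$ with $\mathbf m+\operatorname{supp}p_{\mathbf m}\subseteq S$. Call the componentwise minimum of $\mathbf m$ and $K$ the *pattern* of $\mathbf m$. Assume that $p_{\mathbf m}$ depends only on the pattern, and that its support is nondecreasing in the pattern. From the finite table of these distributions, one can compute a pPN with $d$ places that moves from $\mathbf m\in S$ to $\mathbf m+e$ with probability $p_{\mathbf m}(e)$.

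*Proof.* For each occurring pattern $\pi$ and each $e\in\operatorname{supp}p_\pi$, create a transition with $\mathbf{Pre}=\pi$ and $\mathbf{Post}=\pi+e$, which is nonnegative. Define its weight by induction on $\pi$:
$$W(\pi,e)=N_\pi\,p_\pi(e)-\sum_{\pi'<\pi}W(\pi',e).$$
Here missing transitions count as zero, and $N_\pi$ is chosen so that all these weights are positive integers.

At a marking of pattern $\pi$, the enabled transitions are those with $\pi'\le\pi$. Their effects all lie in $\operatorname{supp}p_\pi$, and the total weight of the effect $e$ is $N_\pi p_\pi(e)$. ∎

### 4.2 A signed simulation with two places

We reduce from a problem that Conway proved undecidable [4]. An instance consists of $p\ge2$, $n_0\ge1$ and a map $f:\mathbb N^*\to\mathbb N^*$ given by
$$f(pk+r)=\alpha_rk+\beta_r\qquad(0\le r<p),$$
with integers $\alpha_r\ge1$ and $\beta_r\ge0$. The instance *halts* if the orbit of $n_0$ contains 1.

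**Proposition 11.** From an instance one can compute a Markov chain $P$ on a subset of $\mathbb N^2$, a state $o$, a rational $\lambda\in(0,1)$ and a rational-valued function $g$ with the following properties.

1. $P$ satisfies the hypotheses of Lemma 10, and $g$ depends only on the pattern.
2. The state $o$ is reachable from every state, $P(o,o)>0$, and the return time $T$ to $o$ has an exponential moment.
3. There are a function $u$ and a number $\kappa\ge0$ such that $|u|,|g|\le1/\lambda$ and
$$Pu-u=-g+\kappa\mathbf 1_{\{o\}}.$$
Moreover, $\kappa>0$ iff the instance halts.

Neither $u$ nor $\kappa$ is computed. Summing the identity over a cycle from $o$ to $o$ gives
$$\mathbf E_o\sum_{n<T}g(s_n)=\kappa.\tag{3}$$

*Proof.* The parameter $\lambda$ will be fixed last. Put $\eta=\lambda^{p+1}$ and $m=p+1$.

**States.** Let $\Lambda=\{(x,y)\in\mathbb Z^2\mid x\equiv y \pmod m\}$. Write its points as
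$$\langle j,a,b\rangle=(ma+j,\ mb+j),\qquad0\le j\le p.$$
The residue $j$ serves as a control state. Let $S$ be the set of points with $a,b\ge-p$, and let $S_0=\Lambda\cap\mathbb N^2$. The chain lives on $S$, which we translate by $(mp,mp)$ at the end. Put $o=(0,0)$.

Define the directions
$$d_p=m\,(-p,1),\qquad d_j=m\,(\alpha_j,-1)\quad(j<p).$$
Moving along $d_p$ divides by $p$, and moving along $d_j$ multiplies by $\alpha_j$.

**The function $u$.** Put $V(n)=0$ if $n\le0$ or if the orbit of $n$ misses 1. Put $V(1)=1$, and for all other $n$ put
$$V(n)=\eta^2\lambda^{2\lfloor n/p\rfloor}\,V(f(n)).$$
This equation then holds for every $n\ge2$. We have $0\le V\le1$, and $V(n_0)>0$ iff the instance halts. On $\Lambda$, define
$$u\langle p,a,b\rangle=(-\lambda)^{-b}\,V(a+pb),\qquad u\langle j,a,b\rangle=\eta(-\lambda)^{b}\,V(a+\alpha_jb)\quad(j<p).$$

On $S$ we have $|u|\le1/\lambda$. For $j<p$ this follows from $b\ge-p$. For $j=p$, let $n=a+pb$. If $n=1$ then $b\le1$. If $n\ge2$ then $\lfloor n/p\rfloor\ge\max(0,b-1)$, so $2\lfloor n/p\rfloor-b\ge-1$.

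**Cancellation.** Every point $s$ of residue $j$ satisfies
$$u(s)+\lambda\,u(s+d_j)=0.\tag{4}$$
For $t\in S_0$, let $\Pi_t$ be the law of $t+\sum_{j=0}^p\epsilon_jd_j$, where the $\epsilon_j\in\{0,1\}$ are independent and equal to 1 with probability $\lambda/(1+\lambda)$. Its support lies in $S$. Every direction preserves the residue. So if $t$ has residue $j$, averaging first over $\epsilon_j$ and using (4) gives
$$\Pi_tu=0.\tag{5}$$
Thus one distribution of displacements cancels $u$ whatever the residue is. This matters because the net cannot read the residue when both places are large.

**Local identities.** For $s=\langle j,a,b\rangle\in S$, the definitions give the following values.

| Case | Value of $u(s)$ |
|---|---|
| $j<p$, $b\ge p$ | $(-\lambda)^p\,u(s+pd_j)$ |
| $j<p$, $b<p$, $a+\alpha_jb\ge0$ | $\eta(-\lambda)^b\,u\langle p,\ a+\alpha_jb,\ 0\rangle$ |
| $j=p$, $a\ge p^2$ | $(-\lambda)^p\,u(s+pd_p)$ |
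| $j=p$, $a<p^2$, $a+pb\ge2$ | $\eta(-\lambda)^{i}\,u\langle r,\beta_r,b+i\rangle$, where $a=pi+r$, $0\le r<p$ |
| $j=p$, $a<p^2$, $a+pb=1$ | $(-\lambda)^{-b}$ |
| otherwise | $0$ |

The fourth row is the equation defining $V$, at $n=p(b+i)+r$.

Let $g=u$ on the finitely many points of the fifth row, and $g=0$ elsewhere. In the first four rows, $u(s)=c\,u(s')$ with $|c|\le\lambda$ and $s'\in S_0$. The displacement $s'-s$ is bounded independently of $s$ and $\lambda$.

Choose a multiple $R>mp$ of $m$ that bounds the supremum norm of these displacements, of all sums of distinct directions, and of $\langle p,n_0,0\rangle$. Put
$$B(s)=\{t\in S_0\mid\|t-s\|_\infty\le R\}.$$
This set is nonempty, as it contains $s+(mp,mp)$.

Choose $K\ge2R$, independently of $\lambda$, so large that $x\ge K$ implies $a\ge p^2+p\max_j\alpha_j$, and $y\ge K$ implies $b\ge p$. When $\min(x,y)<K$, the truncated pair $(\min(x,K),\min(y,K))$ determines the residue. It then also determines the row of the table, $c$, $s'-s$ and $g(s)$.

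Define a signed measure $c_s$ on $B(s)$ as follows.

- If $x,y\ge K$, put $c_s=\delta_s-\Pi_s$.
- If $s=o$, put $c_o=\lambda\,\delta_{\langle p,n_0,0\rangle}$.
- Otherwise, put $c_s=c\,\delta_{s'}$ in the first four rows and $c_s=0$ in the last two.

The total variation of $c_s$ is at most $2m\lambda$. Using the table, (5) and $u(o)=0$, we get
$$c_su=u(s)-g(s)+\kappa\mathbf 1_{\{o\}}(s),\qquad\text{where }\kappa=\lambda V(n_0).\tag{6}$$

**The chain.** Let $Q_s$ give a small mass $\varepsilon>0$ to every point of $B(s)$. It gives the remaining mass to a point of $B(s)$ with least coordinate sum, ties being broken lexicographically. Put
$$P(s,\cdot)=c_s+\big(1-c_s(S)\big)\sum_{t\in B(s)}Q_s(t)\,\Pi_t.$$
This measure has total mass 1. By (5) and (6), it satisfies the identity of item 3.

If $x\ge R$, then $B(s)$ contains $s+(-R,mp)$, whose coordinate sum is smaller than that of $s$. The case $y\ge R$ is symmetric. Choose $\varepsilon$ small, and then $\lambda$ much smaller, so that:

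- $P(s,t)>0$ for all $t\in B(s)$;
- the expected increment of $x+y$ is at most $-1/2$ whenever $\max(x,y)\ge R$.

The first condition can be met because the second term of $P(s,t)$ is at least $(1-\lambda)\varepsilon(1+\lambda)^{-m}$. The second can be met because $P(s,\cdot)$ tends to a point mass as $\varepsilon,\lambda\to0$. There are finitely many truncated pairs, so the choice is effective.

Now $P(s,\cdot)$ is a probability distribution with support $\bigcup_{t\in B(s)}\operatorname{supp}\Pi_t$. The law of its displacement depends only on the truncated pair. The set of possible displacements is nondecreasing in that pair, since
$$B(s)-s=\{e\in\Lambda\mid\|e\|_\infty\le R,\ s+e\ge0\}.$$
After translation, this proves item 1 with threshold $K+mp$.

Every state has a successor in $S_0$. From there, the moves $(-1,-1)$, $(-m,0)$ and $(0,-m)$ lead to $o$. Also $o\in B(o)$. With (F3), this proves item 2. ∎

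### 4.3 Three places

**Theorem 12.** Decisiveness w.r.t. a single marking is undecidable for pPNs with constant weights and three places. This holds even when the reachability graph is strongly connected.

*Proof.* Take the chain of Proposition 11 and add a place $z$. At a step from $s$, draw $\zeta\in\{-1,+1\}$ with mean $\lambda g(s)/2$, independently of the move of $s$. Add $\zeta$ to $z$ if $z>0$, and add 1 if $z=0$. Both signs have positive probability, so Lemma 10 realises this chain as a pPN.

The initial marking is $(o,1)$ and the target is $(o,0)$. The loop at $o$ allows any change of $z$. Hence the reachability graph is strongly connected, and decisiveness means that the target is reached almost surely.

Cut the run at the visits to $o$, and let $\xi$ be the sum of the draws $\zeta$ in a cycle. The pairs $(T,\xi)$ are i.i.d., with $|\xi|\le T$ and $\mathbf{Pr}(\xi<0)>0$. By (3), $\mathbf E\xi=\lambda\kappa/2$.

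- *The instance halts.* Then $\mathbf E\xi>0$, and the partial sums of the draws almost surely tend to $+\infty$. For large $N$, the run from $(o,N)$ keeps $z>0$ with positive probability. This marking is reachable from $(o,1)$ without meeting the target. So the net is not decisive.
- *The instance does not halt.* Then $\mathbf E\xi=0$. By Lemma 3 with $K=L=1$, there is $r$ such that the finite set $\{o\}\times[0,r)$ is reached with probability at least $1/2$ from every marking $(o,z)$. The state $o$ is almost surely visited infinitely often. Two applications of (F1) show that the target is reached almost surely. So the net is decisive. ∎

**Observation.** With one more place, all weights can be taken equal to 1. Put enough tokens in the new place, and replace a transition of weight $W$ by $W$ copies that take and return $1,\dots,W$ of these tokens.

### 4.4 Four places

A net that is not decisive might still admit another approximation method. The next theorem excludes a general one.

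**Theorem 13.** Fix $\gamma\in(0,1)$. From an instance one can compute a pPN with constant weights and four places, an initial marking and a target marking, whose reachability probability is 1 if the instance halts and at most $\gamma$ otherwise. Hence the CRP problem is unsolvable for such nets, at every fixed precision smaller than 1.

*Proof.* Add two places $z=(z_1,z_2)$ to the chain of Proposition 11. Let $\theta\in(0,1)$ be a small rational absolute constant, fixed below.

At a step from $s$, choose $i\in\{1,2\}$ uniformly and draw $\zeta=\pm1$ with mean $-\theta\lambda g(s)$, independently of the move of $s$. The *free step* of $z$ is $\zeta e_i$. If $\zeta=-1$ and $z_i=0$, the step is *blocked*, and we add a uniformly chosen $e_1$ or $e_2$ instead. A blocked step thus differs from the free step by $(3e_i+e_{3-i})/2$ on average.

Lemma 10 realises this chain as a pPN. The target is $(o,0,0)$, and it is reachable from every marking of the chain.

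**The instance halts.** Consider a cycle starting from $(o,z)$. By (3), its free steps have total mean $-(c,c)$, where $c=\theta\lambda\kappa/2>0$. Let $N_i$ count its blocked steps on place $i$. Then $z_iN_i\le T^2$, because $N_i\le T$ and $N_i>0$ implies $z_i\le T$.

Put $\psi(z)=3z_1^2-2z_1z_2+3z_2^2\geq0$. We have
$$\nabla\psi\cdot(1,1)=4(z_1+z_2),\qquad\nabla\psi\cdot(3e_i+e_{3-i})=16z_i.$$
So the expected increment of $\psi$ over the cycle is $-4c(z_1+z_2)+O(\mathbf ET^2)$. By (F3), a finite set is almost surely visited infinitely often. By (F1), the target is reached almost surely from every marking.

**The instance does not halt.** Now $Pu-u=-g$. Put
$$\tilde z=z-\tfrac12\theta\lambda\,u(s)\,(1,1).$$
Since $|\lambda u|\le1$, the free step of $\tilde z$ is centred and bounded, with covariance $\frac12I+O(\theta)$. Here and below, the constants do not depend on the instance.

In polar coordinates, put
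$$\phi=\rho^{-1/4}\cos\frac{\vartheta-\pi/4}{4},\qquad F=\sqrt\phi.$$
On a slightly enlarged quadrant, $\phi$ is positive and harmonic, with nonvanishing gradient. Hence $F$ is homogeneous of degree $-1/8$, and
$$\Delta F=-\frac{|\nabla\phi|^2}{4\phi^{3/2}}\le-c'\rho^{-17/8}.$$
When $z_1,z_2>0$, the expected increment of $F(\tilde z)$ is therefore
$$\tfrac14\Delta F+O(\theta\rho^{-17/8})+O(\rho^{-25/8}).$$
We fix $\theta$ so that this is negative for large $\rho$.

When $z_2=0$ and $z_1$ is large, a step is blocked with probability at least $(1-\theta)/4$. On the horizontal axis,
$$\nabla\phi\cdot(1,3)=\tfrac14\rho^{-5/4}\Big(3\sin\frac\pi{16}-\cos\frac\pi{16}\Big)<0.$$
So blocked steps contribute a negative term of order $\rho^{-9/8}$, which dominates the second-order terms. The case $z_1=0$ is symmetric.

Thus $F(\tilde z)$ is a positive supermartingale as long as $|z|\ge r_0$, for a large absolute constant $r_0$. On entering the region $|z|<r_0$, it is at least some absolute constant $c''>0$. Start from $(o,N,N)$. By the maximal inequality, the probability of entering this region is $O(N^{-1/8})$. This is at most $\gamma$ for an $N$ that depends only on $\gamma$.

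Finally, an interval of length smaller than $1-\gamma$ that contains the reachability probability contains 1 iff the instance halts. ∎

**Observation.** The net of Theorem 12 is decisive iff the instance does not halt, and that of Theorem 13 is decisive iff it halts. So with four places, neither decisiveness nor its negation is semi-decidable.

## 5 Conclusion and perspectives

The table gives the status of decisiveness for constant weights, finite targets and no zero tests. D stands for decidable and U for undecidable.

| Counters | pPN | pVASS |
|---|---|---|
| at most 2 | D (Theorem 4) | D (Theorem 4) |
| 3 | U (Theorem 12) | U (Theorem 12) |
| at least 4 | U, and CRP unsolvable (Theorem 13) | U, and CRP unsolvable (Theorem 13) |

The part of the theorem of [9] on upward-closed targets has no counterpart here, since those instances are always decisive [1].

We have not determined the complexity of the two-counter problem, the least dimension in which CRP is unsolvable, or the exact level of decisiveness in the arithmetical hierarchy.

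## Appendix

*Proof of Lemma 3.* The time $\tau=\min\{j\mid S_j<0\}$ is almost surely finite. Reversing the order of the increments (the duality lemma, [8, XII.2]) shows that, for $k\ge0$,
$$\mathbf E\,\#\{j<\tau\mid S_j=k\}=\mathbf E\,\#\{j\mid S_j=k=\max_{i\le j}S_i\}.$$
After each index counted on the right, there is a fixed positive probability that no further index is counted. Indeed, either a positive step is possible, or all steps are nonpositive and a negative one is possible. So these expectations are bounded by a constant $C$ independent of $k$.

Let $\varepsilon(t)$ be the probability that $S_{j-1}-KT_j<-t$ for some $j\le\tau$. Since $T_j$ is independent of the past,
$$\varepsilon(t)\le C\sum_{k\ge0}\mathbf{Pr}(KT_1>k+t).$$
This decreases exponentially in $t$.

Cut the walk $x+S_j$ at its successive strict minima, until it goes below $r$. The pieces start at distinct integers $k\ge r$. The probability that one of them violates the required inequality is at most $\sum_{k\ge r}\varepsilon(k-L)$, which is at most $1/2$ for large $r$. ∎

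*Proof of Lemma 5.* Since $\Theta$ lies in finitely many lines, each linear set in its representation has collinear periods. So $\Theta$ is effectively the union of a finite set and finitely many rays $\{(q,b+ne)\mid n\in\mathbb N\}$, with $e\in\mathbb N^2\setminus\{0\}$.

Almost every run that stays in $\Theta$ tends to infinity. Steps are bounded and rays of different directions move apart, so the run eventually uses rays of a single direction.

Fix a direction. By splitting and merging rays, we may assume that they have a common period $e$ and are disjoint. Write them as $(q_j,b_j+ne)$. Along a ray, each counter is either constant or eventually larger than $K$. For large $n$, the probabilities of moving from $(j,n)$ to $(j',n+k)$, and of leaving $\Theta$, are therefore independent of $n$.

This defines a finite chain on the indices $j$ and an exit state, with edges labelled by the integers $k$. Consider a bottom component other than the exit. If its stationary mean label is positive, a run started there with a large $n$ stays in $\Theta$ with positive probability, by the law of large numbers. If its mean label is nonpositive, (F4) and (F2) show that $n$ almost surely does not tend to infinity in it.

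Hence the answer is positive iff, for some direction, such a component has positive mean label. This is decidable by linear algebra. ∎
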